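# Irreversible Reaction-Diffusion Processes and N-State Quantum Chains: All Integrable Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional processes in which any number of species diffuse in both directions, interchange positions and react irreversibly. On an open lattice the generator has the spectrum of a hermitian quantum chain. We find all rates for which this chain is integrable. In every such case it is a Perk-Schultz chain with multiplicities in external fields. For all other rates, neither the chain nor the full nonhermitian generator has a local conserved charge of range three or more. For three states this proves that the two families of chains found by Dahmen are the only ones, although they describe more processes than he listed. We also show that the similarity transformation between generator and chain, whose existence he left open, does not always exist.

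**Key words:** reaction-diffusion processes, Perk-Schultz chains, local conserved charges

## 1 Introduction

Diffusion-limited reactions have been studied since Smoluchowski [1], and Glauber's work [2] brought master equations on a lattice close to the theory of spin chains. Integrability enters because the generator of such a process often shares its spectrum with an integrable quantum chain [3]. Dahmen [4] set out to find all three-state chains that arise in this way. By adding reactions one at a time and comparing spectra numerically, he arrived at the $U_q\widehat{SU(2)}$-invariant chain of [5] and the Perk-Schultz (PS) chains [6], both in external fields. Such a search cannot show that the list is complete. We give the complete list, with proof, for any number of states.

Each site is empty (state $0$) or carries one of the species $1,\dots,N-1$. Two neighbouring sites undergo the following processes.

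**1. Diffusion and interchange:** $ab\to ba$ for $a\ne b$, with rate $g_{ab}$. We put $g_{aa}=0$.

**2. Reactions:** all other transitions $ab\to cd$, with rates $\Gamma^{ab}_{cd}$.

We make two assumptions.

**(D)** Every species diffuses in both directions: $g_{a0}g_{0a}>0$ for $a\ge1$.

**(I)** The reactions are irreversible: there are real weights $w_a$ with $w_c+w_d<w_a+w_b$ for every reaction that occurs.

The weights $(w_0,w_1,w_2)=(0,3,2)$ cover death, annihilation, coagulation, trapping, polymerisation and one-way mutation and transmutation, which are the reactions used in [4].

Much has been learned since [4]. Maassarani [7] showed that the states of a PS chain can be replaced by several copies, and Kagan and Young [8] treated the graded case. Popkov, Fouladvand and Schütz [9] gave a sufficient criterion for the integrability of two-species exchange processes. The Yang-Baxter equation for $N$-colour ice models was studied in [10] and, for nonzero weights, solved in [11]. Proofs that a chain has no local charges began with Shiraishi [12] and now cover several families of three-state chains [13]. There are also general tests of integrability [14, 15, 16], and we shall use that of Hokkyo [16]. To our knowledge, no earlier classification allows arbitrary $N$, vanishing interchange rates, reactions and charges of every range.

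Our results are as follows. Let $H$ be the generator of the process and let $\Omega_{ab}$ be the total rate at which a bond leaves the state $ab$. Put

$$t_{ab}=\sqrt{g_{ab}g_{ba}},\qquad C_{ab}=\Omega_{ab}-\Omega_{a0}-\Omega_{0b}+\Omega_{00}.\tag{1.1}$$

With $E^{ab}=|a\rangle\langle b|$, the quantum chain attached to the process is

$$K=\sum_j\sum_{a,b}\left(\Omega_{ab}E_j^{aa}E_{j+1}^{bb}-t_{ab}E_j^{ba}E_{j+1}^{ab}\right).\tag{1.2}$$

We call the rates *of PS type* if the species can be divided into classes $1,\dots,M$ so that, writing $[a]$ for the class of $a$, we have for all $a,b\ge1$

$$t_{a0}=\mathcal D,\qquad (t_{ab},C_{ab})=\mathcal D\times\begin{cases}(1,\,-q)&[a]<[b],\\ (1,\,-q^{-1})&[a]>[b],\\ \big(0,\,-\eta_{[a]}(q+q^{-1})\big)&[a]=[b].\end{cases}\tag{1.3}$$

Here $\mathcal D>0$, $q\neq0$ and $\eta_1,\dots,\eta_M\in\{0,1\}$. For $M\ge2$ the number $q$ is real. For $M=1$ it may be complex, and the condition on $C$ says only that all its entries with $a,b\ge1$ are equal.

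Any operator on a ring can be expanded in products of one-site matrices, each of them the identity or traceless. The *range* of a product is the number of sites in the shortest arc containing its traceless factors. The range of an operator is the largest range that occurs in it.

**Theorem.** *Let $N\ge3$ and assume (D) and (I).*

*(a) On an open lattice, $H$ and $K$ have the same characteristic polynomial.*

*(b) If the rates are of PS type, then $K$ is a PS chain with multiplicities, up to external fields and surface terms. On a ring it is Yang-Baxter integrable and has a conserved charge of range 3.*

*(c) If the rates are not of PS type, then on a ring of $L$ sites neither $K$ nor $H$ commutes with any operator of range $k$, for any $3\le k<L/2$.*

The main result is (c). Parts (a) and (b) combine known arguments, and the chains in (b) are those of [6, 7, 8]. The case $N=2$ is omitted because $K$ is then always an XXZ chain in a field.

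Section 2 proves (a). Section 3 proves (b) and compares the three-state list with [4]. Section 4 proves (c). Section 5 treats the similarity transformation between $H$ and the chain, and Section 6 states what remains open.

## 2 The Master Equation and its Quantum Chain

We write the master equation as $\partial_\tau|P\rangle=-H|P\rangle$, with $H=H_0+H_1$ and

$$H_0=\sum_j\sum_{a,b}\left(\Omega_{ab}E_j^{aa}E_{j+1}^{bb}-g_{ab}E_j^{ba}E_{j+1}^{ab}\right),\qquad H_1=-\sum_j\sum_{\rm reactions}\Gamma^{ab}_{cd}E_j^{ca}E_{j+1}^{db}.\tag{2.1}$$

Let $n_a=\sum_jE_j^{aa}$. An operator has *degree* $d$ if it lowers the total weight $\sum_aw_an_a$ by $d$. Thus $H_0$ has degree zero and $H_1$ contains only positive degrees. The inequalities in (I) are strict, so we may take the $w_a$ linearly independent over the rationals. An operator then has degree zero exactly when it conserves every $n_a$.

Order the sectors of fixed $(n_0,\dots,n_{N-1})$ by weight. Then $H$ is block triangular and its diagonal blocks form $H_0$. Hence $H$ and $H_0$ have the same characteristic polynomial, for open and for periodic boundaries. This argument is known from [3, 17].

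On an open lattice with all $g_{ab}>0$ $(a\neq b)$, we apply the transformation of [4],

$$S|x_1\dots x_L\rangle=\prod_{i<j,\ x_i\ne x_j}\left(\frac{g_{x_ix_j}}{g_{x_jx_i}}\right)^{1/4}|x_1\dots x_L\rangle .\tag{2.2}$$

An exchange $ab\to ba$ multiplies the product by $(g_{ba}/g_{ab})^{1/2}$, so $SH_0S^{-1}=K$. At fixed $\Omega$ both characteristic polynomials are continuous in $g$. They therefore also agree when some $g_{ab}$ vanish. This proves (a).

Irreversibility is essential here. Suppose that a closed path of $n$ steps in configuration space contains a reaction. For large $c$ we have $c-H\ge c-H_0\ge0$ entrywise, and the path gives $\operatorname{tr}(c-H)^n>\operatorname{tr}(c-H_0)^n$. This explains the observation in [4] that the spectrum changes when mutation is allowed in both directions.

## 3 The Perk-Schultz Chains with Multiplicities

### 3.1 The integrable processes

Assume (1.3). Let the empty state form a class $0$ by itself, with $\eta_0=1$, and define

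$$U|ab\rangle=\begin{cases}q^{-1}|ab\rangle-|ba\rangle&[a]<[b],\\ q\,|ab\rangle-|ba\rangle&[a]>[b],\\ (1-\eta_{[a]})(q+q^{-1})|ab\rangle&[a]=[b].\end{cases}\tag{3.1}$$

If every class has one element, $U$ is the PS generator with gradings $\epsilon_I=2\eta_I-1$. It satisfies the Hecke relations [18]

$$U_j^2=(q+q^{-1})U_j,\qquad U_jU_{j+1}U_j-U_j=U_{j+1}U_jU_{j+1}-U_{j+1}.\tag{3.2}$$

In general, $U$ never exchanges two members of a class. On an open segment, fix for each class the word formed by its members from left to right. This defines an invariant subspace, in which a configuration is determined by its sequence of classes. There the $U_j$ act as PS generators with $M+1$ states. Hence (3.2) holds for classes of any size.

The diagonal elements $u_{ab}$ of $U$ satisfy $\mathcal D(u_{ab}-u_{a0}-u_{0b}+u_{00})=C_{ab}$. So $\Omega_{ab}-\mathcal Du_{ab}=f_a+f'_b$ for suitable $f,f'$, and

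$$K=\mathcal D\sum_jU_j+\sum_j\sum_a\left(f_aE_j^{aa}+f'_aE_{j+1}^{aa}\right).\tag{3.3}$$

The last sum consists of external fields and, on an open lattice, surface terms.

Baxterization [19] of (3.2) gives a regular solution of the Yang-Baxter equation. It is $\check R(u)=1+U\sinh u/\sinh(\gamma-u)$ for $q=e^\gamma\ne\pm1$, and $\check R(u)=1\pm uU/(1-u)$ for $q=\pm1$. Its transfer matrices commute with $\sum_jU_j$ and with every $n_a$, hence with $K$ on a ring.

For any two-site operator $h$ on a ring, the Jacobi identity cancels the four-site terms in the following commutator:

$$\Big[\sum_jh_j,\ \sum_j[h_j,h_{j+1}]\Big]=\sum_j\big[h_j+h_{j+1},[h_j,h_{j+1}]\big].\tag{3.4}$$

For $h=U$ the summand on the right is $2(U_{j+1}-U_j)$, by (3.2). Thus $\sum_j[U_j,U_{j+1}]$ commutes with $K$. It moves a lone particle by two sites, so its range is 3. This proves (b).

If no interchange is one-way, conjugating (3.2) by the three-site version of (2.2) shows that $H_0$ also has the form (3.3) with a Hecke generator. Then $H$ has the spectrum of an integrable chain on a ring as well.

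Every solution of (1.3) with real $C$ is realized by a process. Choose any $g_{ab}$ with the prescribed $t_{ab}$. Put $\Omega_{00}=0$, and take $\Omega_{a0},\Omega_{0a}$ so large that all $\Omega_{ab}-g_{ab}$ are nonnegative. These excess rates may be shared freely among the reactions that lower the weight, for instance $ab\to00$.

### 3.2 Three states

For $N=3$, condition (1.3) requires $g_{10}g_{01}=g_{20}g_{02}=\mathcal D^2$ and one of the following.

**i)** $g_{12}g_{21}=0$ and $C_{11}=C_{12}=C_{21}=C_{22}$.

**ii)** $g_{12}g_{21}=C_{12}C_{21}=\mathcal D^2$, and each of $C_{11},C_{22}$ equals $0$ or $C_{12}+C_{21}$.

Case i) gives the $U_q\widehat{SU(2)}$ chain and case ii) the three-state PS chains. By (c), Dahmen's list of *chains* is therefore complete. Chains belonging to neither family first appear at $N=4$, with classes such as $\{1,2\},\{3\}$.

His list of *processes* is smaller than ours. In his PS processes the three ratios $g_{ab}/g_{ba}$ with $a>b$ are equal and determine $q$. In ii) these ratios and $q$ are four independent parameters, and $q$ may be negative.

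The extra freedom produces new behaviour. Write $A=1$, $B=2$ and $\emptyset=0$. Let all diffusion and interchange rates be 1, let $q=1+2\delta$ with $\delta>0$, and take

$$\begin{array}{ll}A\emptyset\to\emptyset\emptyset,\quad \emptyset B\to\emptyset\emptyset&\text{rate }\delta,\\ AA\to\emptyset\emptyset,\quad BB\to\emptyset\emptyset&\text{rate }2+\delta,\\ BA\to\emptyset\emptyset&\text{rate }1-q^{-1}.\end{array}\tag{3.5}$$

Then $C_{11}=C_{22}=0$, $C_{12}=-q$ and $C_{21}=-q^{-1}$, so we are in case ii). On the infinite line a lone particle decays at rate $\delta$. For one $A$ and one $B$ at distance $r$, put $\Delta=(q+q^{-1})/2$ and

$$\psi(AB,r)=q\Delta^{-r},\qquad\psi(BA,r)=\Delta^{-r}.$$

Substitution gives $H_0\psi=(3-q^{-1}-2\Delta^{-1})\psi$. Since $\psi$ is positive and bounded, the survival probability of the pair decays at a rate less than 3. For $\delta\ge3$ the pair thus decays more slowly than a lone particle. This cannot happen in the PS processes of [4], where the total reaction rate of a configuration is at least the sum of the rates of its particles taken alone.

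## 4 Absence of Other Integrable Cases

We now prove (c). We use only that $H_0$ has the form (2.1) with real $\Omega$, nonnegative $g$ and property (D), and that $H_1$ is a nearest-neighbour operator with only positive degrees. The proof therefore covers $K$ too, on taking $g=t$ and $H_1=0$. We assume that $H$ commutes with an operator of range $k$, where $3\le k<L/2$, and derive (1.3).

### 4.1 The longest terms of a charge

Write $Q^{(l)}$ for the part of an operator $Q$ made of products of range exactly $l$, and let $H_0^{(2)}=\sum_jh^\circ_j$. Let $\mathcal T_l$ be the space of operators $X=X^{(l)}$ for which $[X,H_0]$ has range at most $l$.

We use two results of Hokkyo [16, Theorems 2 and 3 and the statement following them], which do not require hermiticity. Suppose that no traceless $Z\ne0$ has $[Z\otimes1,h^\circ]=0$ or $[1\otimes Z,h^\circ]=0$. Then the following hold for $3\le l\le L/2$.

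**(H1)** The map $\sum_jX_j\mapsto\sum_j[X_j,h^\circ_{j+l-2}]$ is an isomorphism from $\mathcal T_{l-1}$ to $\mathcal T_l$. Here $X_j$ collects the products that start at site $j$.

**(H2)** Suppose that $\mathcal T_2=\mathbb C H_0^{(2)}$, and that some operator of range $l$ has a commutator with $H_0$ of range at most $l-1$. Then some operator of range 3 has a commutator with $H_0$ of range at most 2.

Write $h^\circ=\sum_\nu A_\nu\otimes B_\nu$ with linearly independent $A_\nu$ and linearly independent $B_\nu$, spanning spaces $\mathcal A$ and $\mathcal B$. By (D), both spaces contain

$$\mathfrak n_+=\operatorname{span}\{E^{0a}:a\ge1\}\quad\text{and}\quad\mathfrak n_-=\operatorname{span}\{E^{a0}:a\ge1\}.$$

Only scalars commute with both $\mathfrak n_+$ and $\mathfrak n_-$, so Hokkyo's hypothesis holds.

We call $H_0$ *free* if $g_{ab}=C_{ab}=0$ for all $a,b\ge1$, and *interacting* otherwise. The right and left hopping operators are

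$$J_+=\sum_{j}\sum_{a\ge1}g_{a0}E_j^{0a}E_{j+1}^{a0},\qquad J_-=\sum_{j}\sum_{a\ge1}g_{0a}E_j^{a0}E_{j+1}^{0a}.$$

**Lemma 1.** *In the interacting case $\mathcal T_2=\mathbb CH_0^{(2)}$. In the free case $\mathcal T_2\subset\operatorname{span}\{J_+,J_-\}$.*

**Proof.** An operator $\sum_jX_j$ in $\mathcal T_2$ satisfies

$$[X_j,h^\circ_{j+1}]=[h^\circ_j,X_{j+1}]\quad\text{for all }j.\tag{4.1}$$

Apply at site $j$ a linear functional that vanishes on $\mathcal A$. The right side becomes zero. The traceless matrix obtained from $X_j$ then commutes with $\mathcal A$, so it vanishes. Hence $X_j=\sum_\nu A_\nu\otimes\varphi(B_\nu)$, and likewise $X_{j+1}=\sum_\nu\chi(A_\nu)\otimes B_\nu$, for linear maps $\varphi,\chi$ with traceless values. Equation (4.1) becomes

$$[\varphi(B),A]=[B,\chi(A)],\qquad A\in\mathcal A,\ B\in\mathcal B.\tag{4.2}$$

Let $Z=\varphi(E^{a0})$ with $a\ge1$. A commutator with $E^{a0}$ has entries only in row $a$ and column $0$. So $[Z,A]_{xy}=0$ whenever $x\ne a$ and $y\ne0$. For $c\ge1$ we have

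$$[Z,E^{0c}]_{xy}=Z_{x0}\delta_{cy}-\delta_{x0}Z_{cy}.\tag{4.3}$$

This gives $Z_{cy}=Z_{00}\delta_{cy}$ for $c,y\ge1$, and $Z_{x0}=0$ for $x\ne0,a$. Since $N\ge3$, there is a species $c\ne a$, and the entries $(c,y)$ of $[Z,E^{c0}]$ give $Z_{0y}=0$ for $y\ge1$. Being traceless, $Z$ is a multiple of $E^{a0}$.

The transposed argument applies to $\varphi(E^{0a})$, and both arguments apply to $\chi$. Since $[E^{a0},E^{0c}]\ne0$ for all $a,c\ge1$, equation (4.2) leaves only two numbers $\alpha,\beta$:

$$\varphi=\alpha\text{ on }\mathfrak n_-,\quad\chi=\alpha\text{ on }\mathfrak n_+,\qquad\varphi=\beta\text{ on }\mathfrak n_+,\quad\chi=\beta\text{ on }\mathfrak n_-.$$

Now take any $B\in\mathcal B$. By (4.2), $\varphi(B)-\alpha B$ commutes with $\mathfrak n_+$, so by (4.3) it lies in $\mathfrak n_+$. Similarly $\varphi(B)-\beta B\in\mathfrak n_-$.

If $\alpha=\beta$, it follows that $\varphi=\alpha$ and then $\chi=\alpha$. Both $X_j$ and $X_{j+1}$ are then copies of $\alpha h^\circ$.

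If $\alpha\ne\beta$, then $\mathcal B=\mathfrak n_+\oplus\mathfrak n_-$. So $h^\circ$ contains neither interchange terms nor diagonal terms, which is the free case. Both $X_j$ and $X_{j+1}$ are then copies of the density of $-\alpha J_+-\beta J_-$.

In either case the density does not depend on $j$. ∎

By Lemma 1 and (H1), all elements of $\mathcal T_2,\dots,\mathcal T_k$ are translation invariant and have degree zero.

### 4.2 Removing the reactions

**Lemma 2.** *There is a translation-invariant operator $Q$ of degree zero and range $k$ such that $[Q,H_0]$ has range at most 2.*

**Proof.** Let $F$ have range $k$ and commute with $H$, and let $F_d$ be its part of degree $d$.

Suppose that $l\ge2$, that $d$ is the lowest degree occurring in $F^{(l)}\ne0$, and that all longer parts of $F$ contain only degrees above $d$. In $[F,H]=0$, the terms of range $l+1$ and degree $d$ then come from $[F_d^{(l)},H_0]$ alone. Hence $F_d^{(l)}\in\mathcal T_l$, which forces $d=0$.

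For $l=k$ this shows that $F_0$ has range $k$. Applied to the largest $l$ for which $F^{(l)}$ contains a negative degree, it shows that negative degrees can occur only in $F^{(1)}$.

The degree-zero part of $[F,H]=0$ now expresses $[F_0,H_0]$ through commutators of one-site operators with parts of $H_1$. These have range at most 2. Let $Q$ be the average of $F_0$ over translations. Averaging does not change $F_0^{(k)}\in\mathcal T_k$, so $Q$ has range $k$. ∎

An operator of degree zero commutes with all $n_a$. On a ring, replacing $\Omega$ by $C$ changes $H_0$ only by a combination of the $n_a$. From now on we therefore take $H_0=\sum_jh_j$ with

$$h|ab\rangle=C_{ab}|ab\rangle-g_{ab}|ba\rangle,\qquad C_{a0}=C_{0a}=C_{00}=0.\tag{4.4}$$

### 4.3 The interacting case

By Lemmas 1 and 2 and (H2), some operator of range 3 has a commutator with $H_0$ of range at most 2. By (H1), its longest part is a nonzero multiple of $\sum_j[h_j^\circ,h^\circ_{j+1}]$. We normalize it, take its degree-zero part and average over translations. It then has the form $\sum_j([h_j,h_{j+1}]-X_j)$, with

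$$X|ab\rangle=W_{ab}|ab\rangle+x_{ab}|ba\rangle,\qquad x_{aa}=0.$$

By (3.4), the three-site operator

$$G=\big[h_1+h_2,[h_1,h_2]\big]+[X_1,h_2]+[X_2,h_1]\tag{4.5}$$

must be of the form $Y\otimes1+1\otimes Y'$ with two-site operators $Y,Y'$. This is a weak form of Reshetikhin's condition [14]. We evaluate three kinds of matrix element.

Write $a\sim b$ if $t_{ab}>0$, and in that case put $\xi_{ab}=x_{ab}/g_{ab}$ and $s_{ab}=C_{ab}+C_{ba}$.

**i) Two exchanges.** Let $b\ne c$, with $a\sim b$ and $a\sim c$. Expanding (4.5) gives

$$\langle bca|G|abc\rangle=g_{ab}g_{ac}(s_{ab}-s_{ac}+\xi_{ab}-\xi_{ac}),$$
$$\langle abc|G|bca\rangle=g_{ba}g_{ca}(s_{ab}-s_{ac}-\xi_{ba}+\xi_{ca}).$$

Both vanish, because both end sites change. For $a=0$ they say that $\xi_{0b}$ and $\xi_{b0}$ do not depend on $b$. Adding a multiple of $h$ to $X$ leaves $G$ unchanged and shifts all $\xi$ equally. We may thus assume $\xi_{b0}=-\xi_{0b}=\mu$. Taking $c=0$, and also exchanging $a$ and $b$, we get

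$$C_{ab}+C_{ba}=\mu,\qquad\xi_{ab}=0\qquad\text{for species }a\sim b.\tag{4.6}$$

In particular $\xi$ is antisymmetric.

**ii) One exchange.** Let $a\sim b$ and let $c$ be any state, possibly $a$ or $b$. With $y=C_{bc}-C_{ac}$, the terms of (4.5) contribute to $\langle bac|G|abc\rangle/g_{ab}$ as follows:

| term | contribution |
|---|---|
| $[h_1,[h_1,h_2]]$ | $(C_{ab}-C_{ba})\,y$ |
| $[h_2,[h_1,h_2]]$ | $y^2+t_{ac}^2+t_{bc}^2$ |
| $[X_1,h_2]$ | $\xi_{ab}\,y$ |
| $[X_2,h_1]$ | $W_{bc}-W_{ac}$ |

The sum does not depend on $c$, since only $Y$ contributes to it. Exchanging $a$ and $b$ preserves the first three entries and reverses the sign of the last. Therefore

$$\Phi_{ab}(c)=y^2+(C_{ab}-C_{ba}+\xi_{ab})\,y+t_{ac}^2+t_{bc}^2\quad\text{does not depend on }c.\tag{4.7}$$

Reflecting the three sites turns $G(h,X)$ into $-G(\bar h,-\bar X)$, where the bar denotes the reflected operator. This transposes $C$ and leaves $t$ and $\xi$ unchanged. So (4.7) also holds with $C$ transposed.

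**iii) Diagonal elements.** We find

$$G_{abc}:=\langle abc|G|abc\rangle=2t_{ab}^2(C_{bc}-C_{ac})-2t_{bc}^2(C_{ab}-C_{ac}).$$

This must be a function of $(a,b)$ plus a function of $(b,c)$. Hence $G_{abc}-G_{bbc}-G_{abb}+G_{bbb}=0$, that is,

$$(t_{ab}^2-t_{bc}^2)(C_{ab}+C_{bc}-C_{ac}-C_{bb})=0\quad\text{for all states }a,b,c.\tag{4.8}$$

We solve (4.6)–(4.8) in four steps. Letters now denote species unless they are set to $0$.

*Step 1: the diffusion constants are equal.* The equation $\Phi_{a0}(c)=\Phi_{a0}(0)$ reads

$$C_{ac}^2-\mu C_{ac}+t_{ac}^2=t_{a0}^2-t_{c0}^2.$$

Its transposed version, with $a$ and $c$ exchanged, has the same left side and the opposite right side. So all $t_{a0}$ have a common value $\mathcal D$, which we scale to 1, and

$$C_{ac}^2-\mu C_{ac}+t_{ac}^2=0\qquad\text{for all species }a,c.\tag{4.9}$$

In particular $C_{aa}\in\{0,\mu\}$.

*Step 2: each $t_{ab}$ is 0 or 1.* Suppose that $t_{ab}\ne1$. Equation (4.8) for the triples $(a,b,0)$ and $(0,a,b)$, and for the same triples with $a$ and $b$ exchanged, gives

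$$C_{ab}=C_{ba}=C_{aa}=C_{bb}.\tag{4.10}$$

Comparing (4.9) for $(a,b)$ and for $(a,a)$ gives $t_{ab}=0$.

*Step 3: the classes.* Suppose that $t_{ab}=t_{bc}=0$ but $t_{ac}=1$. Equation (4.8) for $(c,a,b)$, together with (4.10), gives $C_{ca}=C_{cc}$. Then (4.9) gives $t_{ac}=0$, a contradiction. So $t_{ab}=0$ is an equivalence relation. By (4.10), $C$ is constant on each class, with value $0$ or $\mu$.

If $b,c$ lie in one class and $a$ in another, (4.8) gives $C_{ab}=C_{ac}$, and (4.6) gives $C_{ba}=C_{ca}$. Thus $C$ depends only on the classes. Write $\mu=-(q+q^{-1})$. For $a,b$ in different classes, (4.6) and (4.9) give $\{C_{ab},C_{ba}\}=\{-q,-q^{-1}\}$.

*Step 4: the order of the classes.* If $q^2=1$, any order will do. Otherwise draw an arrow from the class of $a$ to a different class of $b$ when $C_{ab}=-q$. A cycle $C_{ab}=C_{bc}=C_{ca}=-q$ would give

$$\Phi_{ab}(c)-\Phi_{ab}(0)=2(q-q^{-1})^2\ne0,$$

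contrary to (4.7). A tournament without 3-cycles is a linear order. Numbering the classes in this order gives (1.3).

### 4.4 The free case

Here (H2) is not available. It remains to show that $t_{a0}=t_{b0}$ for any two species, since (1.3) then holds with $M=1$ and $\eta_1=0$. We do this for all $k$ at once, using two particles.

Let $Q$ be as in Lemma 2 and put $m=k-1\ge2$. Write $Q$ as the sum of the translates of a degree-zero operator on a window of $k$ sites. After subtracting a constant, this operator annihilates the empty window. Since $L>2k$, the relation $[Q,H_0]=Y$, with $Y$ of range at most 2, is an identity between local densities. It therefore holds on the infinite line.

Let $\alpha_a$ and $\beta_a$ be the amplitudes with which $Q$ moves a lone particle $a$ by $m$ sites to the right and to the left. Only $Q^{(k)}$ contributes to them. By (H1) and Lemma 1, $Q^{(k)}$ is obtained by repeated commutators from some $\alpha J_++\beta J_-\ne0$. Hence $\alpha_a=\pm\alpha g_{a0}^m$ and $\beta_a=\pm\beta g_{0a}^m$. So either all $\alpha_a$ or all $\beta_a$ are nonzero.

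On the states of one particle, $Q$ and $H_0$ are convolutions and commute. Thus $Y$ vanishes on these states and on the empty lattice.

Now consider a particle $a$ at $x$ and a particle $b\ne a$ at $x+r$, with $r\ge1$. Since $H_0$ preserves their order, we may restrict $[Q,H_0]=Y$ to this block. For a translation-invariant operator $O$ put

$$O_{r',r}=\sum_xz^x\langle x,x+r'|O|0,r\rangle .$$

This correspondence respects products. The nonzero elements of $H_0$ are $(H_0)_{r+1,r}=-u$ and $(H_0)_{r,r+1}=-v$, where

$$u=g_{0a}z^{-1}+g_{b0},\qquad v=g_{a0}z+g_{0b}.$$

Because $Y$ has range at most 2 and vanishes on lone particles, only $Y_{1,1}$ can be nonzero. Hence for $r+r'=m+1\ge3$,

$$uQ_{r',r+1}-vQ_{r'+1,r}+vQ_{r',r-1}-uQ_{r'-1,r}=0,$$

where elements with an index $0$ are zero. Multiply by $u^{r-1}v^{r'-1}$ and sum over $r'=1,\dots,m$. The last two terms cancel in the sum, and the first two telescope to

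$$u^mQ_{1,m+1}=v^mQ_{m+1,1}.$$

No window contains two particles at distance $m+1$. So each of these two elements comes from a single particle moving by $m$ sites, and we obtain

$$(g_{0a}z^{-1}+g_{b0})^m(\alpha_az^m+\beta_b)=(g_{a0}z+g_{0b})^m(\beta_az^{-m}+\alpha_b).\tag{4.11}$$

Since $m\ge2$, the coefficients of $z^m$ and $z^{m-1}$ give

$$g_{b0}^m\alpha_a=g_{a0}^m\alpha_b,\qquad g_{0a}g_{b0}^{m-1}\alpha_a=g_{0b}g_{a0}^{m-1}\alpha_b .$$

If the $\alpha$'s are nonzero, division yields $g_{a0}g_{0a}=g_{b0}g_{0b}$. Otherwise the $\beta$'s are nonzero, and the coefficients of $z^{-m}$ and $z^{1-m}$ yield the same equation. Part (c), and with it the theorem, is proved. ∎

## 5 Similarity Transformation and Wave Functions

Equal spectra do not give the wave functions of the process. Dahmen [4, Section 2] asked for a similarity transformation that removes $H_1$. Its existence depends on the rates.

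### 5.1 Generic fields

Let $H_\nu$ be the block of $H_0$ in the sector $\nu=(n_0,\dots,n_{N-1})$. *If different blocks have disjoint spectra, there is an invertible $V$ with $V^{-1}HV=H_0$.*

**Proof.** We seek $V$ as the identity plus terms of positive degree. The equation $HV=VH_0$ reads

$$H_\nu V_{\nu\rho}-V_{\nu\rho}H_\rho=-\sum_\sigma(H_1)_{\nu\sigma}V_{\sigma\rho},\tag{5.1}$$

where only sectors $\sigma$ of greater weight than $\nu$ contribute. By Sylvester's theorem, the left side is an invertible linear function of $V_{\nu\rho}$ for $\nu\ne\rho$. So (5.1) determines the blocks of $V$ one after another, in order of decreasing weight. ∎

On a ring the hypothesis holds for generic fields. Assume $w_a>w_0$ for all species. Add to each nonempty bond $ab$ the reaction $ab\to00$ with rate $y_a+y_b$, where $y_0=0$ and the other $y_a$ are positive. This leaves $t$ and $C$ unchanged and shifts $H_\nu$ by $2\sum_ay_an_a$. The spectra are therefore disjoint for all $y$ outside finitely many hyperplanes.

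### 5.2 A process with no such transformation

Let all diffusion and interchange rates of $A$ and $B$ be 1. Let $A$ turn into $B$, and let $B$ die, each at rate $\kappa>0$ per empty neighbour. Let any two adjacent particles annihilate at rate $2\kappa$. This is case ii) of Section 3.2 with $q=1$, and it belongs to the $U_qSU(3/0)$ family of [4]. *For every $L\ge2$, its generator is not similar to $K=H_0$.*

**Proof.** The states with at most one particle span an invariant subspace. Modulo the empty lattice, $H$ acts on the components $(A,B)$ as

$$\begin{pmatrix}T&0\\-\kappa Z&T\end{pmatrix}.$$

Here $T$ is real symmetric, and $Z$ is the positive diagonal matrix that counts the bonds at each site. If $H$ were diagonalizable, this matrix would be too. Every real eigenvector $\psi$ of $T$, with eigenvalue $E$, would then extend to an eigenvector $(\psi,\psi')$. That requires $(T-E)\psi'=\kappa Z\psi$. The scalar product with $\psi$ gives $\langle\psi|Z|\psi\rangle=0$, which is impossible. So $H$ is not diagonalizable, whereas $K$ is hermitian. ∎

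## 6 Conclusions

For irreversible reactions among diffusing species, the search for integrable chains begun in [4] ends with condition (1.3), for every number of species. The condition involves only the products $g_{ab}g_{ba}$ and the total rates $\Omega_{ab}$. It does not involve the outcome of any reaction. When it fails, no choice of outcomes compatible with (I) gives the generator a local charge of range three or more. A change of basis on each site preserves ranges, so it cannot produce such a charge either.

Assumption (D) cannot simply be dropped. A species that never moves gives $K$ trivial charges of every range. Totally asymmetric hopping admits integrable processes with unequal rates [9].

Three questions are not answered here. First, (1.3) is necessary for $H$ itself to have local charges, but we have shown it to be sufficient only for $K$. Which reaction outcomes preserve the charges remains open. Second, as in [4], integrability refers to the bulk, and the surface terms in (3.3) need not be integrable boundary terms. Third, we have not determined the phase diagram in external fields. The example (3.5) shows that bound states of different species must enter it.
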